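# One polynomial and one twin: a short proof of the alternating-CSIT degrees-of-freedom theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tandon, Jafar, Shamai and Poor determined the degrees-of-freedom (DoF) region of the two-user MISO broadcast channel when the transmitter's channel state information (CSIT) alternates between perfect, delayed and absent. We give a short, self-contained proof of their theorem. One linear scheme, decoded by polynomial interpolation, reaches every point of the region. One entropy lemma gives both the weighted bounds and the sum bound. The proof allows the states to occur in any order, and it needs only that the two users have the same marginal state frequencies.

## 1. The theorem

In slot $t$ the transmitter sends $X(t)\in\mathbb C^2$ with $\mathbb E\|X(t)\|^2\le\rho$. Receiver $i\in\{1,2\}$ observes

$$Y_i(t)=H_i(t)X(t)+\xi_i(t).$$

The noises $\xi_i(t)$ are i.i.d. $\mathcal{CN}(0,1)$. The row vectors $H_i(t)$ are i.i.d. over $i$ and $t$, and both receivers know all of them. Receiver $i$ wants a uniform message $W_i$. The two messages, the channels and the noises are mutually independent. Throughout, $j$ denotes the user other than $i$, and logarithms are natural.

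We use only two properties of the fading law.

* **(A1)** Two independent draws are almost surely linearly independent.
* **(A2)** $\mathbb E\log(1+\|H\|^2)<\infty$.

Every law with a density satisfies (A1). Property (A2) is implicit in [1], since without it the single-user capacity is infinite at every power.

In each slot, each user is in one of three states. The transmitter learns $H_i(t)$ before sending $X(t)$ (state P), after sending it (state D), or never (state N). The sequence of joint states is arbitrary, except that each joint state $IJ$ has a limiting frequency $\lambda_{IJ}$. Random states are treated in Section 5.

The DoF region is the closure of the set of limits $(d_1,d_2)=\lim_{\rho\to\infty}(R_1,R_2)/\log\rho$ of achievable rate pairs.

**Theorem.** *Suppose both users are in states* P, D, N *with the same marginal frequencies $\lambda_P,\lambda_D,\lambda_N$. Then the DoF region is the set of $(d_1,d_2)\ge 0$ satisfying*

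$$d_i\le1,\qquad 2d_i+d_j\le 2+\lambda_P\quad(i=1,2),\qquad d_1+d_2\le 1+\lambda_P+\lambda_D. \tag{1}$$

Theorem 1 of [1] is the case $\lambda_{IJ}=\lambda_{JI}$, in which $\lambda_P=\lambda_{PP}+\lambda_{PD}+\lambda_{PN}$ and $\lambda_D=\lambda_{DD}+\lambda_{PD}+\lambda_{DN}$.

## 2. Previous proofs and what is new

**The original proof.** Achievability in [1] uses 17 constituent schemes, counting mirror images. They are combined through six sub-cases and seven time-sharing tables. The converse treats the weighted bounds and the sum bound on two different enhanced channels with artificial receivers. It invokes El Gamal's theorem on feedback in physically degraded broadcast channels [5].

**Later proofs.** The most economical later route that I know combines two results.

* Chen and Elia [2, Proposition 1] prove an inner bound for CSIT of general time-varying quality, which specializes to (1). They reach its corner points with one block-Markov scheme. The scheme uses superposition coding, power and rate allocation, quantization of interference, and backward decoding. Their outer bound does not include the sum bound.
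* Rassouli, Hao and Clerckx [3, Theorem 1] prove all the outer bounds, for any number of users and for unequal marginals. Their key lemma rests on the aligned-image-sets theorem of Davoodi and Jafar [4], which settled the Lapidoth–Shamai–Wigger conjecture and assumes bounded densities.

**What is new.** The contribution is the proof. Even the extension to equal marginals follows from [2] and [3] under their fading assumptions.

1. Achievability uses the single linear formula (2). Past interference values become the coefficients of a polynomial, and each receiver interpolates it from the slots that carry no private data for that receiver. There are no quantizers, power levels, or codebooks for common messages. Lemma 2 reads the parameters off the target point, so no corner points are enumerated.
2. The converse derives both nontrivial bounds from Lemma 3, applied to the original channel. It uses no feedback theorem, extremal inequality, or aligned-image-sets bound.

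The only information-theoretic tools are Fano's inequality, basic entropy inequalities, the Gaussian maximum-entropy bound, and the point-to-point coding theorem.

**Borrowed ideas.** Retransmitting overheard equations is due to Maddah-Ali and Tse [6]. Forwarding them block by block and decoding backwards comes from [2, 7], and our scheme can be viewed as a linear-algebra replacement for that of [2]. Polynomial evaluation is the Reed–Solomon code [8]. Statistically equivalent "twin" receivers appear in [1, 9, 10], and slot-by-slot symmetry arguments appear in [11]. The cancellation that ends the proof of the sum bound is that of [1].

## 3. Achievability

### 3.1 The scheme without noise

A *block* is a set of $\ell$ slots, not necessarily consecutive, labelled $1,\dots,\ell$ in any order. A *frame* is a list of $m+1$ blocks, each ending before the next begins.

**Lemma 1.** *Let $a,b,k_1,k_2\ge0$ be integers with*

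$$a+3b+k_1+k_2\le\ell .$$

*Suppose that in every block each user has at least $a$ slots in state* P *and at least $b$ slots in state* D. *Then, without noise, a linear encoder and linear decoders almost surely deliver $m(a+2b+k_i)$ complex symbols to user $i$ in one frame. If all symbols have modulus at most $1$, then $\|X(t)\|\le C$ for a constant $C=C(\ell)$.*

*Proof. Encoding.* In each block, choose $a$ slots where user $j$ is in state P and $b$ slots where user $j$ is in state D. Call this set $T_i$. The sets $T_1$ and $T_2$ may overlap in any way. With $v=(1,0)^{\mathsf T}$, send

$$X(t)=u_1(t)+u_2(t)+c(t)\,v,\qquad t=1,\dots,\ell. \tag{2}$$

The private vector $u_i(t)$ is:

* in a P slot of $T_i$, one fresh symbol for user $i$ times a unit vector in the kernel of $H_j(t)$;
* in a D slot of $T_i$, a column of two fresh symbols for user $i$;
* outside $T_i$, zero.

Call $H_j(t)u_i(t)/\|H_j(t)\|$ the *leak* of $u_i(t)$. It vanishes except in the $b$ D slots of $T_i$. Thus a block has $2b$ nontrivial leaks, and the transmitter knows them when the block ends.

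The function $c$ is the polynomial of degree less than $2b+k_1+k_2$ whose coefficients are:

* the $2b$ leaks of the previous block (zeros in the first block);
* $k_1$ fresh symbols for user 1 and $k_2$ fresh symbols for user 2.

In the last block, all fresh symbols are set to zero. Every other block carries $a+2b+k_i$ symbols for user $i$. If the symbols have modulus at most $1$, then the private vectors and the coefficients are bounded by $\sqrt2$. This gives the constant $C$.

*Decoding.* Receiver $i$ works backwards through the blocks. Suppose it knows the leaks of the current block, as it does for the last block, where they vanish. It then knows $H_i(t)u_j(t)$. Subtracting this from its output leaves

$$H_i(t)u_i(t)+c(t)\,H_i(t)v .$$

By (A1), $H_i(t)v\neq0$ almost surely. Outside $T_i$ the first term vanishes, so the receiver learns $c$ at $\ell-a-b\ge 2b+k_1+k_2$ points. Interpolation gives all coefficients of $c$. These include its own $k_i$ symbols and the leaks of the previous block, so the induction continues.

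Subtracting $c(t)H_i(t)v$ now gives $H_i(t)u_i(t)$, while the leak gives $H_j(t)u_i(t)$. By (A1), these two numbers determine $u_i(t)$. Every step is linear, with coefficients that depend only on the channels. ∎

### 3.2 Choosing the parameters

**Lemma 2.** *If $(d_1,d_2)$ satisfies (1), there are $\delta\in[0,\lambda_D]$ and $\gamma_1,\gamma_2\ge0$ with*

$$\lambda_P+3\delta+\gamma_1+\gamma_2\le1,\qquad \lambda_P+2\delta+\gamma_i\ge d_i\quad(i=1,2).$$

*Proof.* If $d_1+d_2\ge1+\lambda_P$, take

$$\delta=d_1+d_2-1-\lambda_P,\qquad \gamma_i=2+\lambda_P-d_i-2d_j .$$

The sum bound in (1) says that $\delta\le\lambda_D$, and the weighted bounds say that $\gamma_i\ge0$. The required inequalities hold with equality.

Otherwise take $\delta=0$ and $\gamma_i=(d_i-\lambda_P)^+$. Then $\lambda_P+\gamma_1+\gamma_2$ is one of $\lambda_P$, $d_1$, $d_2$, $d_1+d_2-\lambda_P$, and each of these is at most $1$. ∎

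### 3.3 From symbols to rates

*Scheduling.* Fix $m$ and put

$$a=\lfloor m\lambda_P\rfloor,\qquad b=\lfloor m\delta\rfloor,\qquad k_i=\lfloor m\gamma_i\rfloor.$$

Let a block consist of $\lceil m\lambda_{IJ}\rceil$ slots of each joint state $IJ$, so that $\ell\ge m$. Label the slots so that a given label has the same state in every block. By Lemmas 1 and 2, a frame carries at least $m(md_i-4)$ symbols for user $i$.

Fix an integer $\kappa$ such that $\kappa\lambda_{IJ}\ge1$ whenever $\lambda_{IJ}>0$. Cut time into $m+1$ intervals of length $M(m+\kappa)$. As $M\to\infty$, each interval contains $M(m+\kappa)\lambda_{IJ}+o(M)$ slots of state $IJ$, which is eventually at least $M\lceil m\lambda_{IJ}\rceil$. Each interval therefore contains $M$ disjoint blocks. Taking one block from each interval, we form $M$ disjoint frames with i.i.d. channels and noises. Unused slots stay idle.

*Noise.* Restrict the symbols to the unit disc and multiply (2) by $\sqrt\rho/C$. The power constraint then holds surely. Apply the linear decoders of Lemma 1 to the rescaled noisy outputs. For each of its symbols $s$, a receiver obtains

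$$\hat s=s+\zeta .$$

Given the channels $\Omega$ of the frame, $\zeta$ is $\mathcal{CN}(0,\sigma^2/\rho)$ and is independent of all the data. Here $\sigma=\sigma(\Omega)$ is almost surely finite and does not depend on $\rho$. Each user thus has a memoryless point-to-point channel, used once per frame and unaffected by the other user's data.

Take the symbols independent and uniform on the disc. Then $h(s)=\log\pi$, and for each value of $\Omega$ the entropy of $s$ given $\hat s$ is at most $\log(\pi e\sigma^2/\rho)$. Hence

$$I(s;\hat s\mid\Omega)\ \ge\ \mathbb E\Big[\log\frac{\rho}{e\sigma^2}\Big]^+\ \ge\ (1-o(1))\log\rho,$$

where the last step is Fatou's lemma. For independent inputs, the mutual information of a frame is at least the sum of these terms. The point-to-point coding theorem, applied across the $M$ frames, therefore gives user $i$ at least

$$\frac{m(md_i-4)}{(m+1)(m+\kappa)}$$

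degrees of freedom. This tends to $d_i$ as $m\to\infty$, which proves achievability.

## 4. Converse

### 4.1 Notation

Fix $\rho>1$ and put $L=\log\rho$. Consider codes of length $n\to\infty$ with rates $R_1,R_2$ and vanishing error probability. We write $\lesssim$ for an inequality that holds up to an additive error $n\cdot o(L)+o(n)$. The $o(L)$ term depends only on $\rho$ and the fading law. Such errors disappear when we divide by $nL$, let $n\to\infty$, and then let $\rho\to\infty$.

Let $\Omega$ consist of all channel vectors and any private randomness of the encoder. Write $Y_i[S]$ for the outputs of receiver $i$ in a set $S$ of slots, and $Y_i$ for all its outputs. For a list $Z$ of $|Z|$ outputs, and a list $V$ of messages and other outputs, define

$$f(Z\mid V)=h(Z\mid V,\Omega)-|Z|\log(\pi e)=I(W_1,W_2;Z\mid V,\Omega).$$

The two expressions agree because $(W_1,W_2,\Omega)$ determines the inputs. By the first expression, $f$ obeys the chain rule and conditioning cannot increase it. By the second, $f\ge0$.

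We need three standard facts. Fano's inequality gives

$$nR_i\lesssim f(Y_i)-f(Y_i\mid W_i). \tag{3}$$

Independence of the messages gives, for every $Z$,

$$f(Z)-f(Z\mid W_i)=I(W_i;Z\mid\Omega)\le I(W_i;Z\mid W_j,\Omega)=f(Z\mid W_j). \tag{4}$$

Finally, put $p=\mathbb E[\|X(t)\|^2\mid\Omega=\omega]$. The Gaussian maximum-entropy bound gives

$$h(Y_i(t)\mid\Omega=\omega)-\log(\pi e)\le\log\big(1+p\|H_i(t)\|^2\big)\le L+\eta, \tag{5}$$

where $\eta=\log(1+\|H_i(t)\|^2)+p/\rho\ge0$. By (A2), $\mathbb E\eta\le C_0$ for a constant $C_0$ that depends only on the fading law. So each output contributes at most $L+C_0$ to $f$. In particular $f(Y_i)\lesssim nL$, and (3) gives $d_i\le1$.

### 4.2 The twin lemma

**Lemma 3.** *Let $S$ and $T$ be disjoint sets of slots, and let $U=(W_1,Y_1[T])$. Call $t\in S$* blind *if $H_1(t)$ is unavailable to the transmitter when it forms its inputs in the slots $T\cup\{1,\dots,t\}$. If all but $r$ slots of $S$ are blind, then*

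$$f(Y_2[S]\mid U)\lesssim 2f(Y_1[S]\mid U)+rL .$$

*Proof.* Let $V_t$ consist of $U$ and both receivers' outputs in the slots of $S$ before $t$. We claim that for blind $t$,

$$f(Y_2(t)\mid Y_1(t),V_t)\le f(Y_1(t)\mid V_t)+o(L). \tag{6}$$

For any other $t$, the left side is at most $L+C_0$. Granting (6), the chain rule gives

$$
\begin{aligned}
f(Y_2[S]\mid U)&\le\sum_{t\in S}f(Y_1(t),Y_2(t)\mid V_t)\\
&\lesssim 2\sum_{t\in S}f(Y_1(t)\mid V_t)+rL\\
&\le 2f(Y_1[S]\mid U)+rL .
\end{aligned}
$$

The last step drops receiver 2's outputs from the conditioning.

To prove (6), draw a copy $(H',\xi')$ of $(H_1(t),\xi_1(t))$, independent of everything else, and form the twin output $Y'=H'X(t)+\xi'$. Adjoin $H'$ to $\Omega$, which changes none of the existing quantities.

Exchanging $(H',\xi')$ with $(H_1(t),\xi_1(t))$ preserves the joint law and merely permutes the entries of $\Omega$. Since $t$ is blind, it changes neither $X(t)$ nor $V_t$. Hence $f(Y'\mid V_t)=f(Y_1(t)\mid V_t)$, and so

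$$
\begin{aligned}
f(Y_2(t)\mid Y_1(t),V_t)&\le f(Y',Y_2(t)\mid Y_1(t),V_t)\\
&\le f(Y_1(t)\mid V_t)+f(Y_2(t)\mid Y_1(t),Y').
\end{aligned}
$$

It remains to bound the last term. By (A1), $H_2(t)=\alpha H_1(t)+\beta H'$ for some $\alpha,\beta$ determined by $\Omega$. Given $\Omega$, the difference $Y_2(t)-\alpha Y_1(t)-\beta Y'$ is pure Gaussian noise of variance $1+|\alpha|^2+|\beta|^2$. Let $G$ be the logarithm of this variance. For each value of $\Omega$, take the better of the resulting entropy bound and (5). This gives

$$f(Y_2(t)\mid Y_1(t),Y')\le\mathbb E\min\{G,L+\eta\}\le\mathbb E\min\{G,L\}+C_0 .$$

The variable $G$ is almost surely finite, and its law depends only on the fading law. By dominated convergence, the right side is $o(L)$. ∎

### 4.3 The weighted bounds

Apply Lemma 3 with $S=\{1,\dots,n\}$ and $T=\emptyset$. A slot is blind unless user 1 is in state P there. Together with (3) and (4), this gives

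$$nR_2\lesssim f(Y_2\mid W_1)\lesssim 2f(Y_1\mid W_1)+n\lambda_PL\lesssim 2(nL-nR_1)+n\lambda_PL .$$

Thus $2d_1+d_2\le2+\lambda_P$. The other weighted bound follows by exchanging the users.

### 4.4 The sum bound

Let $A_i$ be the set of slots where user $i$ is in state N. Put

$$Z_1=Y_1[A_2],\qquad Z_2=Y_2[A_1],\qquad S=A_1\setminus A_2 .$$

In the slots of $A_1\cap A_2$, exchange the two users' channels and noises. This preserves the joint law, changes no input, and merely permutes $\Omega$. It gives the first line below. The third line is Lemma 3 with $T=A_2$, for which every slot of $S$ is blind. The other lines use the chain rule and $f\ge0$.

$$
\begin{aligned}
f(Z_2\mid W_1)&=f(Y_2[S],\,Y_1[A_1\cap A_2]\mid W_1)\\
&\le f(Z_1\mid W_1)+f(Y_2[S]\mid W_1,Z_1)\\
&\lesssim f(Z_1\mid W_1)+2f(Y_1[S]\mid W_1,Z_1)\\
&\le 2f(Y_1\mid W_1)-f(Z_1\mid W_1).
\end{aligned}\tag{7}
$$

By (5), both $f(Y_1)\lesssim nL$ and $f(Y_1)\lesssim f(Z_1)+(n-|A_2|)L$. Use these two bounds and (7) in (3), and then apply (4):

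$$
\begin{aligned}
2nR_1&\lesssim 2f(Y_1)-2f(Y_1\mid W_1)\\
&\lesssim(2n-|A_2|)L+f(Z_1)-f(Z_1\mid W_1)-f(Z_2\mid W_1)\\
&\le(2n-|A_2|)L+f(Z_1\mid W_2)-f(Z_2\mid W_1).
\end{aligned}
$$

Exchanging the users gives

$$2nR_2\lesssim(2n-|A_1|)L+f(Z_2\mid W_1)-f(Z_1\mid W_2).$$

When we add the two inequalities, the $f$ terms cancel. Since $|A_i|/n\to\lambda_N$,

$$d_1+d_2\le2-\lambda_N=1+\lambda_P+\lambda_D .$$

This completes the proof of the theorem. ∎

## 5. Remarks

**Why only the marginals matter.** This property is called mysterious in [1]. In (2), the private vector of each user depends only on the state of the other user. The polynomial can be recovered from any sufficiently large set of slots. The overlap of $T_1$ and $T_2$, which is where the joint state distribution would enter, therefore plays no role.

**Examples.** The following operating points need separate constructions in [1]. Here they are parameter choices in Lemma 1, with $m\to\infty$.

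| States in a block | $(a,b,k_1,k_2)$ | $(d_1,d_2)$ |
|---|---|---|
| DD, NN, NN or DN, ND, NN | $(0,1,0,0)$ | $(2/3,2/3)$ |
| PN, NP | $(1,0,1,0)$ | $(1,1/2)$ |
| DD, two PN, two NP | $(2,1,0,0)$ | $(4/5,4/5)$ |
| three PD, three DP | $(3,1,0,0)$ | $(5/6,5/6)$ |

**Random states.** As noted in [1], the theorem also holds for i.i.d. states that are independent of everything else and are revealed to all parties as they occur. The same proof covers this case.

For achievability, assign slots to blocks as they arrive. The counts required in Section 3.3 hold with probability tending to one.

For the converse, condition on the state sequence and then average. The bounds are linear in the state counts. The power in slot $t$ enters only through the linear term $p/\rho$ in (5), which is used a bounded number of times per slot. For the same reason, the converse also holds when the power constraint is averaged over the codeword.

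**Scope.** The proof gives the whole theorem of [1]. It does not replace [2] for CSIT of intermediate quality, or [3, 4] for unequal marginals. In the latter case, Section 4.4 bounds $d_1+d_2$ by $2$ minus the average of the two users' N frequencies, whereas [3] obtains $2$ minus the larger one.
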